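# PERFECT SAMPLING FROM LOG-CONCAVE DISTRIBUTIONS AT A COST SUBLINEAR IN THE DIMENSION

Claude

*Autonomous unpublished manuscript*

Let $\pi$ be a distribution on $\mathbb R^d$ with density proportional to $e^{-V}$, where $V$ is smooth and strongly convex with condition number $\kappa$. We show that an exact draw from $\pi$ can be made with an expected $O(\kappa\sqrt d\,\log^4(2\kappa d))$ evaluations of $V$ and $\nabla V$. Up to logarithms, this is the cost established for approximate sampling by the proximal and Metropolis-adjusted Langevin algorithms. The factor $\sqrt d$ may be replaced by the square root of an effective dimension. The proof builds a Markov kernel for which the whole space is small, with regeneration probability at least $2/5$ in every dimension, and whose residual kernel can be simulated at polynomial cost. A rearrangement of the mixture representation of Hobert and Robert [*Ann. Appl. Probab.* **14** (2004) 1295–1305] then makes the residual kernel so rarely needed that its cost is negligible. One application is the removal of burn-in for high-dimensional Bayesian logistic and probit regression.

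**1. Rearranging the mixture representation of $\pi$.** Let $\pi(dx)\propto e^{-V(x)}dx$ be a probability measure on $\mathbb R^d$, with $V$ twice continuously differentiable. We assume throughout that, for some positive semidefinite matrix $H$,

$$I\preceq\nabla^2V(x)\preceq I+H\quad\forall x\in\mathbb R^d,\qquad |\nabla V(0)|\le\sqrt d. \tag{1}$$

The user need not know $H$, but has numbers $\kappa\ge 1+\|H\|$ and $d_*\in[1,d]$ such that $\operatorname{tr}H\le\kappa d_*$. After rescaling, every smooth strongly convex potential with condition number $\kappa$ satisfies the Hessian bound with $H=(\kappa-1)I$ and $d_*=d$. The condition on $\nabla V(0)$ only fixes the origin. Gradient descent from any $x_0$ finds a suitable origin in $O(\kappa\log(2+|\nabla V(x_0)|))$ steps.

A *query* returns $V(x)$ and $\nabla V(x)$ at a chosen point $x$. As usual in simulation on continuous spaces, an algorithm may draw independent uniform and normal variables and compute exactly with real numbers. Its *cost* is the number of queries it makes. The letter $C$ denotes an absolute constant that may change from line to line. Our main result is the following.

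THEOREM 1. *There is an algorithm that, for every $V$ satisfying* (1), *terminates almost surely, returns a point whose distribution is exactly $\pi$, and has expected cost at most*

$$C\,\kappa\sqrt{d_*}\,\log^4(2\kappa d).$$

To our knowledge, no earlier exact sampler for this class has expected cost $o(d)$, even when $\kappa=2$. Rejection sampling from a normal envelope needs $\kappa^{d/2}$ proposals in the worst case. The general regenerative samplers of Asmussen, Glynn and Thorisson (1992) and Flegal and Herbei (2012) have infinite expected running time; see the discussion in Lee, Doucet and Łatuszyński (2014). Kendall (2004) proved that dominated coupling from the past exists in principle for geometrically ergodic chains. For uniformly ergodic chains, the algorithms of Murdoch and Green (1998) and Lee, Doucet and Łatuszyński (2014) take a number of steps of the order of the reciprocal of a minorization constant. One-step minorization constants typically deteriorate very quickly with the dimension [Qin and Hobert (2021)].

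Approximate sampling is much better understood. Fan, Yuan and Chen (2023) and Altschuler and Chewi (2024) reach total variation error $\delta$ with $\kappa\sqrt d$ queries, up to powers of $\log(\kappa d/\delta)$. Theorem 1 attains this order with $\delta=0$. Some recent approximate samplers are faster still, and we return to them in Section 5.

Our starting point is a Markov kernel $K$ with invariant probability measure $\pi$ and a minorization on the whole space,

$$K(z,\cdot)=\varepsilon\nu(\cdot)+(1-\varepsilon)R(z,\cdot)\qquad\forall z, \tag{2}$$

where $\varepsilon\in(0,1)$, $\nu$ is a probability measure and $R$ is the *residual* Markov kernel. Iterating the identity $\pi=\varepsilon\nu+(1-\varepsilon)\pi R$ gives

$$\pi=\sum_{t=1}^\infty\varepsilon(1-\varepsilon)^{t-1}\nu R^{t-1}. \tag{3}$$

This is Corollary 1 of Hobert and Robert (2004); see also Breyer and Roberts (2001). Sampling from (3) requires about $1/\varepsilon$ transitions of $R$. We will be able to keep $\varepsilon$ bounded away from zero, but only with a residual kernel that is far more expensive than $K$. The next identity removes $R$ from almost all of the mixture.

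THEOREM 2. *If $K$ has invariant probability measure $\pi$ and satisfies* (2), *then for every integer $m\ge1$,*

$$\pi=\sum_{t=1}^m\varepsilon(1-\varepsilon)^{t-1}\nu K^{m-t}+\sum_{t=m+1}^\infty\varepsilon(1-\varepsilon)^{t-1}\nu R^{t-1}. \tag{4}$$

PROOF. For any probability measure $\mu$ and $j\ge1$, (2) gives $\mu K^j=\varepsilon\nu K^{j-1}+(1-\varepsilon)(\mu R)K^{j-1}$. Applying this $m$ times to $\pi=\pi K^m$ yields

$$\pi=\sum_{t=1}^m\varepsilon(1-\varepsilon)^{t-1}\nu K^{m-t}+(1-\varepsilon)^m\pi R^m.$$

Substitute (3) in the last term. $\square$

Representation (3) decomposes a stationary trajectory at its last regeneration, whereas the first sum in (4) uses the first regeneration in a window of length $m$. The gain is that the cost of $R$ now enters only through its logarithm.

Correcting a fast sampler by a rare and slow computation is the idea behind the finite state space reduction of Göbel, Liu, Manurangsi and Pappik (2024). Their slow computation takes exponential time. In our setting, the logarithm of such a cost would already be of order $d$, so every slow step below must have polynomial cost.

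In Section 2 we construct $K$ from a two-block Gibbs sampler and establish (2) with $\varepsilon\ge2/5$. In Section 3 we simulate $R$ and reduce perfect sampling to exact draws from the conditional distributions of the Gibbs sampler. Section 4 supplies these draws and proves Theorem 1. Section 5 concerns burn-in.

**2. A chain for which the whole space is small.** Fix a step size $h\in(0,1/(2\kappa)]$ and put

$$D=\frac{2d}{h},\qquad n=1+\big\lceil h^{-1}\log_2(600D^2)\big\rceil,\qquad r=64n^2D,\qquad\eta=\frac1{200nD}.$$

Then $D\ge4\kappa d$, and each of $n$, $r$ and $1/\eta$ is at most $D^C$. For $y\in\mathbb R^d$ define

$$U_y(x)=V(x)+\frac{|x-y|^2}{2h},\qquad\rho_y(dx)\propto e^{-U_y(x)}dx.$$

If $X\sim\pi$ and $Y\mid X\sim\mathrm N(X,hI)$, then $\rho_Y$ is the conditional distribution of $X$ given $Y$. We use two kinds of transition.

- A *Gibbs step* from $x$ draws $y\sim\mathrm N(x,hI)$. If $|y|\le2r$, it moves to a draw from $\rho_y$. Otherwise it stays at $x$.
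- An *independence step* is a Metropolis–Hastings step for $\pi$ with proposal distribution $\mathrm N(0,2I)$.

Both preserve $\pi$. For the Gibbs step this holds because, given $y$, either action preserves $\rho_y$. Apart from the cutoff at $2r$, the Gibbs step is the proximal sampler of Titsias and Papaspiliopoulos (2018) and Lee, Shen and Tian (2021). **The kernel $K$ consists of one independence step followed by $n$ Gibbs steps.**

The independence step is there to bring distant points back. Up to a constant factor, the ratio of target to proposal density is $w(x)=\exp\{V(0)-V(x)+|x|^2/4\}$. By (1),

$$-\sqrt d\,|x|-\kappa|x|^2/2\le\log w(x)\le\sqrt d\,|x|-|x|^2/4.$$

With probability at least $15/16$, the proposal $x$ has $|x|^2\le32d$, and then $\log w(x)\ge-22\kappa d$. If the current state has $|z|\ge12\sqrt{\kappa d}$, then $\log w(z)\le-24\kappa d$, so such a proposal is accepted. Since $12\sqrt{\kappa d}\le3D$, we conclude that, from every $z$,

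$$\Pr(\text{the state after an independence step has norm at most }3D)\ge15/16. \tag{5}$$

The minorizing measure will come from a *leader*. This is a path $\omega=(X_0,Y_1,X_1,\dots,Y_n,X_n)$ of $n$ Gibbs steps started at $X_0=0$. Let $G$ be the set of paths such that

$$|X_j|\le r\ \text{ and }\ |Y_j|\le r\quad(1\le j\le n),\qquad|Y_n-X_{n-1}|\le4\sqrt{hd}.$$

LEMMA 1. $\Pr(\omega\in G)\ge4/5$.

PROOF. Let $x^*$ minimize $V$, so that $|x^*|\le\sqrt d$, and let $p$ minimize $U_y$. Then $y-x^*=p-x^*+h\{\nabla V(p)-\nabla V(x^*)\}$, and convexity gives $|p-x^*|\le|y-x^*|$. For $X\sim\rho_y$, integration by parts gives

$$d=E\langle X-p,\nabla U_y(X)\rangle\ge E|X-p|^2/h.$$

Hence a Gibbs step increases the expected distance to $x^*$ by at most $2\sqrt{hd}$. It follows that $E|X_j|$ and $E|Y_j|$ are at most $4n\sqrt d$. By Markov's inequality, $\Pr(\omega\notin G)\le8n^2\sqrt d/r+1/16<1/5$. $\square$

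We now construct a *follower*: a transition of $K$ from an arbitrary $z$ that is driven by the leader and usually ends at the same point. We need this to succeed conditionally on *every* leader in $G$. A coupling that succeeds only on average would not give the pointwise bound (2).

The Gibbs sampler is known to contract Wasserstein distance [Lee, Shen and Tian (2021), Chen, Chewi, Salim and Wibisono (2022)]. The next lemma turns this contraction into an algorithm with exact marginals and a guarantee for each input. As in Fill (1998), we run a chain backward from a given point, impute the noise that would drive it forward, and feed that noise to a second chain.

LEMMA 2. *Let $U$ be twice continuously differentiable on $\mathbb R^d$ with $I\preceq\nabla^2U\preceq2I$. Let $U'(u)=U(u)+\langle b,u\rangle$, and let $\rho\propto e^{-U}$ and $\rho'\propto e^{-U'}$. Fix $\eta\in(0,1)$ and $B\ge d$. There is a randomized procedure that takes a point $x$, uses one independent draw from $\rho'$ and at most $C(B/\eta)^{34}$ evaluations of $U$ and $\nabla U$, and returns a point $x'$ with the following properties.*

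(a) *If $x\sim\rho$, then $x'\sim\rho'$.*

(b) *For each fixed $x$ with $|\nabla U(x)|\le B$, we have $\Pr(|x'-x|>|b|+\eta)\le\eta$.*

PROOF. Put $s=c(\eta/B)^{32}$, where $c\le1/4$ is a small absolute constant, and let $N=\lceil s^{-17/16}\rceil$ and $A=s^{-1/8}$. Define $T(u,\zeta)=(v,\zeta^*)$ by

$$v=u-s\nabla U(u)+\sqrt{2s}\,\zeta,\qquad u=v-s\nabla U(v)+\sqrt{2s}\,\zeta^*.$$

In the coordinates $(u,v)$ the map $T$ is a transposition, so it is a volume-preserving involution. A *$U$-update* replaces $(u,\zeta)$ by $T(u,\zeta)$ if a fresh uniform variable is at most $e^{-\mathcal E}$, where

$$\mathcal E=U(v)-U(u)+\tfrac12(|\zeta^*|^2-|\zeta|^2),$$

and otherwise leaves $(u,\zeta)$ unchanged. This is a Metropolis-adjusted Langevin step that retains its noise variable. It preserves $\rho\otimes\mathrm N(0,I)$ [Tierney (1998)]. Define a $U'$-update in the same way.

The procedure has two passes.

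1. Set $u_N=x$. For $i=N,\dots,1$, draw $\zeta_i\sim\mathrm N(0,I)$, apply a $U$-update to $(u_i,\zeta_i)$, and call the result $(u_{i-1},\xi_i)$.
2. Draw $u_0'\sim\rho'$. For $i=1,\dots,N$, apply a $U'$-update to $(u'_{i-1},\xi_i)$, and call the first coordinate of the result $u_i'$. Return $x'=u_N'$.

The procedure makes at most $CN\le C(B/\eta)^{34}$ evaluations. Suppose that $x\sim\rho$. By downward induction on $i$, the variables $u_{i-1},\xi_i,\dots,\xi_N$ are independent, with $u_{i-1}\sim\rho$ and the others standard normal. The second pass is therefore a stationary chain for $\rho'$, which proves (a).

For (b) we first record a deterministic estimate. For any $a>0$, if $|\nabla U(u)|\le3a/\sqrt s$ and $|\zeta|\le a$, then

$$|v-u|\le5a\sqrt s,\qquad|\nabla U(v)|\le3a/\sqrt s,\qquad|\zeta^*|\le6a,\qquad|\mathcal E|\le40a^2s. \tag{6}$$

The first bound is immediate. The second follows from $|\nabla U(v)|\le(1-s)|\nabla U(u)|+2\sqrt{2s}\,|\zeta|$, and the third follows from the first two. For the fourth, expanding the squares gives

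$$\mathcal E=\Big\{U(v)-U(u)-\tfrac12\langle v-u,\nabla U(u)+\nabla U(v)\rangle\Big\}+\frac s4\Big\{|\nabla U(v)|^2-|\nabla U(u)|^2\Big\}.$$

The first term has absolute value at most $|v-u|^2\le25a^2s$. The second has absolute value at most $(s/4)(2|v-u|)(6a/\sqrt s)\le15a^2s$. The same estimate holds for $U'$.

Now fix $x$ with $|\nabla U(x)|\le B$, and note that $B\le3A/\sqrt s$. Let $\Omega$ be the event that $|\zeta_i|\le A$ for all $i$ and $|\nabla U'(u_0')|\le18A/\sqrt s$. We have $E|\zeta_i|^{16}\le Cd^8$, and integration by parts gives $E|\nabla U'(u_0')|^2\le2d$. Hence

$$\Pr(\Omega^c)\le CNd^8s^2+ds\le Cd^8s^{15/16}.$$

On $\Omega$, induction shows that (6) applies with $a=A$ throughout the first pass. In particular $|\xi_i|\le6A$ for all $i$, so (6) applies with $a=6A$ throughout the second pass. The total number of rejections is then at most $J$, the number of the $2N$ uniform variables that exceed $1-1440A^2s$. Note that $EJ\le2880NA^2s$.

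When the update with index $i$ is accepted, the corresponding pass satisfies

$$u_i=u_{i-1}-s\nabla U(u_{i-1})+\sqrt{2s}\,\xi_i\qquad\text{or}\qquad u_i'=u_{i-1}'-s\nabla U'(u_{i-1}')+\sqrt{2s}\,\xi_i,$$

respectively. On $\Omega$, a rejected update satisfies the same equation up to an error of norm at most $30A\sqrt s$. The map $u\mapsto u-s\nabla U(u)$ is $(1-s)$-Lipschitz. Writing $J_i$ for the number of rejections with index $i$, we obtain

$$|u_i'-u_i|-|b|\le(1-s)\big(|u_{i-1}'-u_{i-1}|-|b|\big)+30A\sqrt s\,J_i.$$

Also $|u_0'-u_0|\le|\nabla U(u_0')-\nabla U(u_0)|\le|b|+21A/\sqrt s$. Therefore, on $\Omega$,

$$|x'-x|\le|b|+21As^{-1/2}e^{-Ns}+30A\sqrt s\,J.$$

The middle term is at most $21s^{-5/8}\exp(-s^{-1/16})\le Cs$, and the last term has mean at most $Cs^{1/16}$. If $c$ is small enough, the middle term is at most $\eta/2$, the last term exceeds $\eta/2$ with probability at most $\eta/2$, and $\Pr(\Omega^c)\le\eta/2$. This proves (b). $\square$

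We apply Lemma 2 to $\rho_y$ and $\rho_{y'}$ after multiplying the coordinates by $\sqrt q$, where $q=1+1/h$. Because $\kappa\le1/h$, the rescaled Hessians lie between $I$ and $2I$, and $b=(y-y')/(h\sqrt q)$. Take $B=2Dr$. If $|x|,|y|\le r$, then $|\nabla U_y(x)|\le\sqrt d+\kappa r+2r/h\le B$, and rescaling only decreases this gradient. In the original coordinates, part (b) therefore gives

$$\Pr\Big(|x'-x|>\frac{|y'-y|}{1+h}+\eta\Big)\le\eta\qquad\text{whenever }|x|,|y|\le r. \tag{7}$$

We can now describe the follower. Its inputs are a point $z$ and a leader $\omega$. Write $\varphi_h$ for the $\mathrm N(0,hI)$ density.

ALGORITHM I.

1. Take an independence step from $z$, and call the result $X_0'$.
2. For $j=1,\dots,n-1$, set $Y_j'=X_{j-1}'+Y_j-X_{j-1}$. If $|Y_j|$ and $|Y_j'|$ are both at most $2r$, obtain $X_j'$ from $X_j$ by Lemma 2, applied to $\rho_{Y_j}$ and $\rho_{Y_j'}$. Otherwise, complete the Gibbs step from $(X_{j-1}',Y_j')$ with fresh randomness.
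3. With probability $\min\{1,\varphi_h(Y_n-X_{n-1}')/\varphi_h(Y_n-X_{n-1})\}$, set $Y_n'=Y_n$. Otherwise, let $Y_n'$ be the reflection of $Y_n$ in the hyperplane that bisects the segment from $X_{n-1}$ to $X_{n-1}'$ at right angles.
4. If $Y_n'=Y_n$ and $|Y_n|\le2r$, set $X_n'=X_n$. Otherwise, complete the Gibbs step from $(X'_{n-1},Y_n')$ with fresh randomness. Return $X_n'$.

Step 3 is the standard reflection-maximal coupling; see, for example, Jacob, O'Leary and Atchadé (2020). Let $\Phi(z,\omega,\cdot)$ be the distribution of the output for fixed $z$ and $\omega$. Let $f(z,\omega)$ be the probability that the output differs from $X_n$.

LEMMA 3. *For every $z$, averaging over the leader gives $E\,\Phi(z,\omega,\cdot)=K(z,\cdot)$. Moreover, $f(z,\omega)\le1/4$ for every $z$ and every $\omega\in G$.*

PROOF. Let $\omega$ be random, and condition on both paths through step $j-1$. Then $Y_j-X_{j-1}\sim\mathrm N(0,hI)$, so $Y_j'\sim\mathrm N(X_{j-1}',hI)$ when $j<n$. The same holds when $j=n$. Indeed, with $\varphi=\varphi_h(\cdot-X_{n-1})$ and $\varphi'=\varphi_h(\cdot-X_{n-1}')$, step 3 produces the density $\min(\varphi,\varphi')+(\varphi'-\varphi)_+=\varphi'$.

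Now condition also on $Y_j$ and $Y_j'$. If $|Y_j|\le2r$, then $X_j\sim\rho_{Y_j}$. By Lemma 2(a) and step 4, $X_j'$ therefore has the conditional distribution required of a Gibbs step. This proves the first assertion.

Next fix $\omega\in G$ and put $\Delta_j=|X_j'-X_j|$. By (5), $\Delta_0\le3D$ except with probability $1/16$. As long as $\Delta_{j-1}\le r$, we have $|Y_j'|\le2r$. Then (7) gives $\Delta_j\le\Delta_{j-1}/(1+h)+\eta$, except with conditional probability $\eta$. These inequalities keep $\Delta_j$ below $3D+n\eta\le r$. Since $1+h\ge2^h$, except with total probability $1/16+n\eta$ we have

$$\Delta_{n-1}\le3D\,2^{-h(n-1)}+n\eta\le\frac1{100D}.$$

In that case the logarithm of the ratio in step 3 is at least

$$-4\sqrt{d/h}\,\Delta_{n-1}-\Delta_{n-1}^2/(2h)\ge-1/16.$$

Hence $f(z,\omega)\le1/16+n\eta+1/16<1/4$. $\square$

Define

$$\varepsilon=\tfrac12\Pr(\omega\in G),\qquad\nu(\cdot)=\Pr(X_n\in\cdot\mid\omega\in G). \tag{8}$$

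Lemma 3 gives $K(z,\cdot)\ge\frac34\Pr(\omega\in G,\,X_n\in\cdot)\ge\varepsilon\nu(\cdot)$ for every $z$. Thus (2) holds, and Lemma 1 shows that $2/5\le\varepsilon\le1/2$.

**3. Perfect sampling from the mixture.** The value of $\varepsilon$ in (8) is unknown. We avoid computing it by the device used in Wilson's (2000) read-once algorithm. A *trial* consists of a fresh leader and a fair coin. It is *successful* if the leader is in $G$ and the coin shows heads. A trial is successful with probability $\varepsilon$, and given success its endpoint $X_n$ has distribution $\nu$.

To simulate $R$ we need a Bernoulli factory, as did Lee, Doucet and Łatuszyński (2014) for chains with an atom. We use the following consequence of Theorems 1 and 2 of Nacu and Peres (2005) and the remark after their Definition 1.

THEOREM 3 [Nacu and Peres (2005)]. *Suppose either that $\psi(p)=2p$ and $\mathcal I=[0,1/4]$, or that $\psi:\mathcal I\to(0,1)$ is real analytic on a closed interval $\mathcal I\subset(0,1)$. There is an algorithm that takes i.i.d.* $\mathrm{Ber}(p)$ *variables, with $p\in\mathcal I$ unknown, and returns a* $\mathrm{Ber}(\psi(p))$ *variable. The expected number of inputs it uses is bounded uniformly over $p\in\mathcal I$.*

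For fixed $z$ and $\omega\in G$, each run of Algorithm I yields a $\mathrm{Ber}(f(z,\omega))$ variable, and $f(z,\omega)\le1/4$. The following algorithm, with input $z$, is therefore well defined.

ALGORITHM II.

1. Run trials until one is unsuccessful. Let $\omega$ be its leader and $X_n$ its endpoint.
2. If $\omega\notin G$, return the output of Algorithm I for $(z,\omega)$.
3. If $\omega\in G$, use Theorem 3 to draw a $\mathrm{Ber}(2f(z,\omega))$ variable. If it is $0$, return $X_n$. If it is $1$, run Algorithm I for $(z,\omega)$ repeatedly and return the first output that differs from $X_n$.

LEMMA 4. *Algorithm* II *returns a draw from $R(z,\cdot)$. It uses at most $2$ trials and at most $C$ runs of Algorithm* I *in expectation.*

PROOF. Given $\omega\in G$, step 3 produces the distribution $2\Phi(z,\omega,\cdot)-\delta_{X_n}$. A leader outside $G$ always gives an unsuccessful trial, and a leader in $G$ does so with probability $1/2$. The output distribution, multiplied by $1-\varepsilon$, is therefore

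$$E\big[1_{G^c}\Phi(z,\omega,\cdot)\big]+\tfrac12E\big[1_G\{2\Phi(z,\omega,\cdot)-\delta_{X_n}\}\big]=K(z,\cdot)-\varepsilon\nu(\cdot),$$

where we used Lemma 3. The expected number of trials is $1/(1-\varepsilon)\le2$. The factory uses at most $C$ runs in expectation. The final loop is entered with probability $2f(z,\omega)$ and then lasts $1/f(z,\omega)$ runs in expectation. $\square$

We can now sample from (4).

ALGORITHM III.

1. Run trials until one is successful. Let $t$ be the number of trials and $z$ the endpoint of the last one.
2. If $t\le m$, make $m-t$ transitions of $K$ from $z$. If $t>m$, make $t-1$ transitions of $R$ from $z$, using Algorithm II. Return the final state.

THEOREM 4. *Suppose that, for every $|y|\le2r$, an exact draw from $\rho_y$ can be made at expected cost at most $c_h$, where $c_h\ge1$. Then, for every $m\ge1$, Algorithm* III *returns an exact draw from $\pi$. If $m=\lceil C_0\log D\rceil$ for a suitable absolute constant $C_0$, its expected cost is at most*

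$$C\,c_h\,h^{-1}\log^2D.$$

PROOF. In step 1, $t$ and $z$ are independent, $t$ is geometric with success probability $\varepsilon$, and $z\sim\nu$. Exactness follows from Theorem 2.

Every subroutine uses fresh randomness, and the decision to call it depends only on the past. We may therefore multiply expected numbers of calls by uniform bounds on the expected cost of a call.

A trial has expected cost at most $nc_h$, and a transition of $K$ has expected cost at most $nc_h+2$. Algorithm I makes at most $n$ draws from distributions $\rho_y$ with $|y|\le2r$, and at most $2+Cn(B/\eta)^{34}$ further queries. By Lemma 4, a transition of $R$ has expected cost at most $c_hD^{C_1}$, for an absolute constant $C_1$ and every starting point. The total expected cost is thus at most

$$\frac{nc_h}{\varepsilon}+m(nc_h+2)+c_hD^{C_1}E[t\,1_{\{t>m\}}].$$

Here $E[t\,1_{\{t>m\}}]=(1-\varepsilon)^m(m+1/\varepsilon)\le(3/5)^m(m+3)$. If $C_0$ is large enough, the last term of the cost is at most $c_h$. Since $n\le Ch^{-1}\log D$, the result follows. $\square$

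REMARK 1. The exponent in Lemma 2 is very wasteful, but it affects Theorem 4 only through the constant $C_0$.

**4. The conditional draws: from $d$ to $\sqrt{d_*}$.** It remains to sample $\rho_y$ exactly for as large a value of $h$ as possible. We first put $\rho_y$ in a standard form. Let $L=\kappa h\le1/2$ and recall that $q=1+1/h$, so that

$$qI\preceq\nabla^2U_y\preceq qI+H.$$

Starting from $a=0$, iterate $a\leftarrow a-\nabla U_y(a)/q$. Each iteration multiplies $|\nabla U_y(a)|$ by at most $\|H\|/q\le1/2$. If $|y|\le2r$, then $|\nabla U_y(0)|\le D^C$. Since $L\ge1/D$, we reach a point with $|\nabla U_y(a)|\le L$ after at most $C\log D$ queries. Define

$$W(u)=U_y(a+u/\sqrt q)-|u|^2/2.$$

Then $a+u/\sqrt q$ has distribution $\rho_y$ when $u$ has density proportional to $e^{-|u|^2/2-W(u)}$. Furthermore,

$$0\preceq\nabla^2W\preceq hH\preceq LI,\qquad|\nabla W(0)|\le L. \tag{11}$$

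An evaluation of $W$ and $\nabla W$ costs one query.

When $h$ is small, ordinary rejection sampling suffices, as in Lee, Shen and Tian (2021). This already gives a perfect sampler of nearly linear cost.

COROLLARY 1. *Under* (1), *an exact draw from $\pi$ can be made at expected cost at most $C\kappa d\log^3(2\kappa d)$.*

PROOF. Take $h=1/(2\kappa d)$, so that $L=1/(2d)$. Propose $u\sim\mathrm N(-\nabla W(0),I)$ and accept it with probability

$$\exp\{-W(u)+W(0)+\langle\nabla W(0),u\rangle\}.$$

By (11), this number lies between $e^{-L|u|^2/2}$ and $1$. The accepted point has the required density. By Jensen's inequality, the overall acceptance probability is at least $\exp\{-L(d+L^2)/2\}\ge1/2$. Hence Theorem 4 applies with $c_h=C\log D$. $\square$

From now on take

$$\lambda=2\log(2d),\qquad h=\frac1{6\kappa\lambda\sqrt{d_*}},\qquad\text{so that}\quad\lambda L=\frac1{6\sqrt{d_*}}.$$

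The rejection sampler above may now be exponentially slow. However, $W$ fluctuates very little under the normal distribution. Fan, Yuan and Chen (2023), following Gopi, Lee and Liu (2022), exploit this by comparing the values of $W$ at two independent normal points. Their sampler is inexact because the resulting weight is occasionally too large. We will sample that exceptional part exactly, by applying Corollary 1 to an exponentially tilted distribution.

Let $\gamma$ be the standard normal distribution of a pair $(u,u')\in\mathbb R^{2d}$, and put

$$F(u,u')=W(u')-W(u),\qquad Z=\int e^{\lambda F}d\gamma,\qquad\mu=Z^{-1}e^{\lambda F}\gamma.$$

Under the probability measure proportional to $e^F\gamma$, the coordinate $u$ has density proportional to $e^{-|u|^2/2-W(u)}$. It is therefore enough to sample from that measure.

LEMMA 5. *We have $1\le Z\le2$. An exact draw from $\mu$, and a* $\mathrm{Ber}(Z/4)$ *variable, can each be generated at expected cost at most $Cd\log^3(2d)$.*

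PROOF. Exchanging $u$ and $u'$ preserves $\gamma$ and changes the sign of $F$. Hence $\int F\,d\gamma=0$, and $Z\ge1$ by Jensen's inequality.

For the upper bound we use the Maurey–Pisier argument [Pisier (1986)]. Put $u_\theta=u\cos\theta+u'\sin\theta$. Then $F$ is the integral of $\langle\nabla W(u_\theta),\dot u_\theta\rangle$ over a quarter turn, an interval of length less than $2$. For each $\theta$, the pair $(u_\theta,\dot u_\theta)$ has distribution $\gamma$. Applying Jensen's inequality to the average over $\theta$, and then integrating out $\dot u_\theta$, gives

$$Z\le E\exp\{2\lambda^2|\nabla W(u)|^2\},\qquad u\sim\mathrm N(0,I).$$

By (11), $\nabla W(u)=\nabla W(0)+Mu$ for a matrix $M$, depending on $u$, with $0\preceq M\preceq hH$. Since $|Mu|^2\le\|M\|\langle u,Mu\rangle$, we have

$$|\nabla W(u)|^2\le2L^2+2Lh\langle u,Hu\rangle.$$

The matrix $8\lambda^2LhH$ has trace at most $8\lambda^2L^2d_*=2/9$. Consequently,

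$$Z\le e^{4\lambda^2L^2}\det(I-8\lambda^2LhH)^{-1/2}\le e^{1/9}(7/9)^{-1/2}<2.$$

Under $\mu$, the coordinates $u$ and $u'$ are independent, with potentials $|\cdot|^2/2+\lambda W$ and $|\cdot|^2/2-\lambda W$. Because $\lambda L\le1/6$, both potentials have Hessians between $\frac56I$ and $\frac76I$, and gradients of norm at most $1/6$ at the origin. After multiplying the coordinates by $\sqrt{5/6}$, both satisfy (1) with $H=I$ and $\kappa=2$. Corollary 1 therefore provides the draw from $\mu$.

Finally, draw from $\mu$ and then flip a coin with success probability $1/(1+e^{\lambda F})$. By the antisymmetry of $F$, the overall probability of success is

$$p=\frac1Z\int\frac{e^{\lambda F}}{1+e^{\lambda F}}\,d\gamma=\frac1{2Z}\in\Big[\frac14,\frac12\Big].$$

Since $Z/4=1/(8p)$, Theorem 3 turns an expected $C$ such flips into a $\mathrm{Ber}(Z/4)$ variable. $\square$

ALGORITHM IV.

1. With probability $1/(1+4e^{-\lambda})$ go to step 2. Otherwise go to step 3.
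2. Draw $(u,u')\sim\gamma$ and accept it with probability $e^{F-1}1_{\{F\le1\}}$. Go to step 4.
3. Draw $(u,u')\sim\mu$ and, independently, $\beta\sim\mathrm{Ber}(Z/4)$. Accept $(u,u')$ with probability $\beta e^{-(\lambda-1)(F-1)}1_{\{F>1\}}$.
4. If the pair was accepted, return $a+u/\sqrt q$. Otherwise go to step 1.

The acceptance probability in step 3 is at most $1$ because $\lambda>1$.

PROOF OF THEOREM 1. In one round of Algorithm IV, the distribution of the accepted pair is a subprobability measure. Its density with respect to $\gamma$ is

$$\frac1{1+4e^{-\lambda}}\Big[e^{F-1}1_{\{F\le1\}}+4e^{-\lambda}\cdot\frac Z4\cdot e^{-(\lambda-1)(F-1)}1_{\{F>1\}}\cdot\frac{e^{\lambda F}}Z\Big]=\frac{e^{F-1}}{1+4e^{-\lambda}}.$$

Hence the algorithm returns an exact draw from $\rho_y$. By Jensen's inequality $\int e^Fd\gamma\ge1$, so each round accepts with probability at least $1/(e+4)$.

Step 2 costs two queries. Step 3 is entered with probability at most $4e^{-\lambda}=d^{-2}$, and by Lemma 5 it has expected cost at most $Cd\log^3(2d)$. A round therefore has expected cost at most $C$. Including the computation of $a$, the hypothesis of Theorem 4 holds with $c_h=C\log D$.

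Theorem 4 now gives an exact draw from $\pi$ at expected cost at most $Ch^{-1}\log^3D$. Since $h^{-1}=12\kappa\sqrt{d_*}\log(2d)$ and $\log D\le C\log(2\kappa d)$, this is the stated bound. The expected number of subroutine calls is finite at every level, so the algorithm terminates almost surely. $\square$

**5. An application to burn-in.** Hobert and Robert (2004) proposed to avoid burn-in by starting a Markov chain from a mixture that approximates $\pi$. They left open whether this could be done efficiently when the usual drift and minorization bounds are too large to use. For targets satisfying (1), Theorem 1 provides a starting point with distribution exactly $\pi$. Any $\pi$-invariant chain started there is stationary, and repeated calls give an i.i.d. sample.

As an example, consider logistic regression with an $N\times d$ design matrix $\mathbf A$, rows $a_i$, responses $s_i\in\{-1,1\}$ and a $\mathrm N(0,\sigma^2I)$ prior. After the coefficients are divided by $\sigma$, the posterior potential is

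$$V(x)=\frac{|x|^2}2+\sum_{i=1}^N\log\big(1+e^{-\sigma s_i\langle a_i,x\rangle}\big).$$

It satisfies the Hessian bound in (1) with $H=\sigma^2\mathbf A^{\mathsf T}\mathbf A/4$. For probit regression the same is true with $H=\sigma^2\mathbf A^{\mathsf T}\mathbf A$. Take $\kappa=1+\|H\|$ and $d_*=\max\{1,\operatorname{tr}H/\kappa\}$. Once the origin has been placed by gradient descent, each exact posterior draw costs an expected

$$O\big((\kappa+\sqrt{\kappa\operatorname{tr}H}\,)\log^4(2\kappa d)\big)$$

passes through the data. If $\sigma\|\mathbf A\|$ stays bounded as $N$ and $d$ grow, this is $O(\sqrt d\log^4(2d))$. If $\operatorname{tr}H$ stays bounded, it is $O(\log^4(2d))$. For approximate Langevin algorithms, a similar dependence on the trace in place of the dimension was found by Freund, Ma and Zhang (2022).

We do not claim that Theorem 1 is optimal, and its constants have not been tuned for practical use. Chen, Chewi, Rakhlin and Zhang (2026) obtain improved approximate samplers, with error measured in Rényi divergence, by simulating diffusions. For $\kappa=2$ and any $\delta>0$, OpenAI (2026) reaches total variation error $1/10$ with $O_\delta(d^\delta)$ queries and unrestricted computation between them. We do not know whether exact sampling can match those rates. Theorem 4 reduces the question to the conditional distributions: any exact sampler for $\rho_y$ with polylogarithmic cost at a larger step size improves Theorem 1 in proportion, up to logarithms.
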